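# Optimal Scaling of Metropolis-Hastings Algorithms Using a Robbins-Monro Process That Never Stops Adapting

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study the Random-Walk Metropolis-Hastings sampler when its scale is tuned by a Robbins-Monro search whose steps never shrink. Garthwaite, Fan and Sisson (2010) asked when such a sampler still converges to its target, and we give two answers. For smooth, well-conditioned log-concave targets in $m$ dimensions, the long-run total variation bias is $O(m^{-1/2})$, for every fixed steplength and every starting value. For ridged targets, where the appropriate scale varies with position, we find the diffusion limit of the adaptive sampler. Its stationary distribution is in general wrong, however small the steplength. The erroneous drift is proportional to the derivative of the sampler's efficiency with respect to its scale, so it vanishes when the search aims at the optimal scale. In high dimensions this makes 0.234 the only asymptotically unbiased target acceptance rate. It also gives a sampler that, in the limit, is both exact and optimally scaled at every point of the ridge, with no Hastings correction.

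*Some keywords*: Adaptive Markov chain Monte Carlo; diminishing adaptation; optimal scaling; relative entropy; Robbins-Monro.

## 1 Introduction

The Random-Walk Metropolis-Hastings (RWMH) sampler needs a proposal scale $\sigma$. Optimal scaling theory recommends the value that gives an acceptance rate of 0.234 in high dimensions, or 0.44 in one dimension (Roberts, Gelman and Gilks, 1997; Roberts and Rosenthal, 2001). This value is commonly found by a Robbins-Monro search, which raises $\sigma$ after an acceptance and lowers it after a rejection.

The theory of such samplers requires the changes in $\sigma$ to die out (Andrieu and Moulines, 2006; Roberts and Rosenthal, 2007; Vihola, 2011; Laitinen and Vihola, 2024). A search that has died out, however, cannot follow the chain into a region that needs a different scale. Garthwaite, Fan and Sisson (2010) therefore suggested keeping the steps above a fixed minimum. They left open the problem of determining when the resulting chain converges to its target.

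In this article we address that problem in two asymptotic regimes, with opposite outcomes.

* **In high dimensions, adaptation need not diminish.** For well-conditioned log-concave targets in $m$ dimensions, a search with any fixed steplength has bias $O(m^{-1/2})$ in total variation (Theorem 1). No bounds are imposed on $\sigma$.
* **When the scale varies with position, the sampler is unbiased if it is optimally scaled, and otherwise biased.** On a ridged target the search adds an explicit drift to the diffusion limit (Theorem 2). Wherever the tuned scale varies, this drift is zero precisely when that scale is a stationary point of the speed of the diffusion. The 0.234 rule, originally a statement about efficiency, is thus also a statement about correctness (Proposition 4).

It is well known that persistent adaptation can cause bias (Miller, Amon and Reinhardt, 2000; Andrieu and Thoms, 2008). Andrieu, Tadić and Vihola (2015) prove recurrence results that allow a constant steplength, but do not identify the limiting distribution. Allmeier and Gast (2024) compute the bias of a constant-step stochastic approximation to first order in the steplength, for a fixed problem. Other samplers obtain exact local scaling by changing the transition and making extra evaluations of the target (Neal, 2005; Biron-Lattes et al., 2024). Closest to Theorem 2 is the work of Beskos et al. (2018), who derived the diffusion limit on ridges, and a local 0.234 rule, for a scale that is a *prescribed* function of position. We are not aware of earlier bounds on the bias of non-diminishing adaptation that improve with dimension, or of an earlier link between optimal scaling and unbiasedness.

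Section 2 describes the search. Section 3 bounds its bias in high dimensions, while Section 4 treats ridged targets and gives a locally optimal algorithm. Examples are in Section 5 and discussion in Section 6. The longer proofs are in an appendix.

## 2 The Robbins-Monro process with a fixed steplength

Let the target be $\pi(x)\propto e^{-V(x)}$ on $\mathbb R^m$. At step $i$ the sampler proposes $Y_i=X_i+\sigma_iZ_i$, with $Z_i\sim N(0,I_m)$. The proposal is accepted with probability $\min(1,e^{-\Delta_i})$, where $\Delta_i=V(Y_i)-V(X_i)$. Put $B_i=1$ on acceptance and $B_i=0$ otherwise. For a target acceptance rate $p^*$ and a fixed steplength $\gamma>0$, the search is
$$\log\sigma_{i+1}=\log\sigma_i+\gamma(B_i-p^*).\tag{1}$$
The rule of Garthwaite et al. (2010) multiplies $\sigma$ by one factor after an acceptance and another after a rejection. Once its step size is held fixed it has the form (1), with $p^*$ altered by $O(\gamma)$.

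Write $a=\gamma(1-p^*)$, $b=\gamma p^*$ and $u=\log(\sigma\sqrt m)$. Then $u_i$ moves by $+a$ or $-b$, and lies in the lattice $u_0-ib+\gamma\mathbb Z$. Sums over $u$ will be over this lattice. Let $A(x,u)$ be the probability of accepting a proposal from $x$.

The *frozen search* at $x$ is the chain on $\mathbb R$ that moves from $u$ to $u+a$ with probability $A(x,u)$, and otherwise to $u-b$. An *equilibrium* for it is a positive function $r$ with
$$r(x,u)=r(x,u-a)A(x,u-a)+r(x,u+b)\{1-A(x,u+b)\},\qquad \sum_{j\in\mathbb Z}r(x,u+j\gamma)=1.\tag{2}$$

With $\gamma$ fixed and $m$ large, successive proposal distributions are almost mutually singular. Arguments that compare successive transition kernels are then of no use. We instead compare the joint law of $(X_i,u_i)$ with $\pi(x)r(x,u)$.

## 3 Bias of the sampler in high dimensions

Say that $V\in\mathcal C(\kappa,M)$ if $V$ is twice continuously differentiable,
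$$\kappa^{-1}I_m\preceq\nabla^2V\preceq I_m,\qquad\text{and}\qquad \operatorname{tr}\nabla^2V\ \text{ is Lipschitz with constant } M\sqrt m .$$
Taking the upper bound to be $I_m$ only fixes the units of $x$, which the sampler need not know. The condition on the trace holds if $\nabla^2V$ is $M$-Lipschitz in the Frobenius norm.

**Theorem 1.** *Let $0<p^*<1/2$ and $\gamma>0$. There is a constant $C$, depending only on $(\kappa,M,\gamma,p^*)$, such that the following hold for every $m$ and every $V\in\mathcal C(\kappa,M)$.*

*(i) From any starting values,*
$$\limsup_{n\to\infty}\frac1n\sum_{i<n}\|\mathrm{Law}(X_i)-\pi\|_{TV}\le\frac C{\sqrt m}.$$
*In particular, the $x$-marginal of any stationary distribution is within $C/\sqrt m$ of $\pi$.*

*(ii) From any starting values, and for any measurable $g:\mathbb R^m\to[0,1]$,*
$$\limsup_{n\to\infty}\Big|\frac1n\sum_{i<n}g(X_i)-\pi(g)\Big|\le\frac C{\sqrt m}\quad\text{almost surely.}$$

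*(iii) Suppose that $u_0$ is fixed with $|u_0|\le K$, and that the density of $X_0$ relative to $\pi$ is at most $w_0\le e^{Km}$. Then for all $n$, with $C_K$ depending also on $K$,*
$$\frac1n\sum_{i<n}\|\mathrm{Law}(X_i)-\pi\|_{TV}\le C_K\Big\{\frac1{\sqrt m}+\Big(\frac{m(1+\log w_0)}{n}\Big)^{1/2}\Big\}.$$

**Proof:** In appendix.

By (iii), any fixed accuracy above the bias is reached from a warm start in $O(m)$ steps. This is the order of the relaxation time of the best fixed-scale sampler (Andrieu et al., 2024).

The theorem rests on two propositions. The first holds for a general target. Let $h_i(\cdot,u)$ be the density of $P(X_i\in\cdot\,,u_i=u)$ relative to $\pi$. Let $\mathcal E_u$ be the Dirichlet form of the RWMH kernel with scale $u$, and put
$$\mathcal H_i=\sum_u\int h_i\log\frac{h_i}{r}\,d\pi\ \ge0,\qquad \mathcal D_i=\sum_u\mathcal E_u\big(\sqrt{h_i(\cdot,u)}\big).$$

**Proposition 1.** *Let $\pi$ be any positive density. Let $r$ satisfy (2), with each $F_u=\log r(\cdot,u)$ locally Lipschitz and $\pi$-integrable. If $u_0$ is fixed and $h_0$ is bounded, then*
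$$\mathcal H_{i+1}\le\mathcal H_i-\tfrac14\mathcal D_i+E\Big[8\sigma_i^2|\nabla F_{u_i}(Y_i)|^2+144\{F_{u_i}(Y_i)-F_{u_i}(X_i)\}^4\Big].$$

**Proof:** In appendix.

Thus adaptation creates relative entropy only to the extent that one move of the chain changes the equilibrium of the search. Measuring entropy against a local equilibrium is an idea from hydrodynamic limits (Yau, 1991). The balance between dissipation and feedback is in the spirit of Horowitz and Esposito (2014).

Put $\rho(x)=2+|\nabla V(x)|/\sqrt m$.

**Proposition 2.** *Under the conditions of Theorem 1, (2) has a solution with $\log r(\cdot,u)$ locally Lipschitz and*
$$-\log r(x,u)\le\{\rho(x)e^{|u|}\}^C,\qquad|\nabla_x\log r(x,u)|\le m^{-1/2}\{\rho(x)e^{|u|}\}^C .$$

**Proof:** In appendix.

Together these show that entropy is created at rate $O(m^{-2})$ per step. The sampler relaxes at rate $m^{-1}$, which leaves a squared bias of order $m^{-1}$.

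## 4 Search algorithms for locally optimal scaling

### 4.1 Ridged targets

We now turn to targets for which the appropriate scale varies with position. Let $e^{-V(\theta,x)}$ be a probability density on $\mathbb R^k\times\mathbb R^m$, with marginal $\mu(\theta)$ and conditionals $\pi_\theta(x)$. Following Beskos et al. (2018), stretch the $\theta$ directions by $1/\varepsilon$ to form a ridge, and run RWMH with a spherical proposal. In the coordinates $(\theta,x)$ the proposal is
$$(\theta_i+\varepsilon\sigma_iZ_i',\ X_i+\sigma_iZ_i),\qquad (Z_i',Z_i)\sim N(0,I_{k+m}).$$
It is accepted with the ordinary Metropolis probability. We make the following assumption, which does not require convexity.

**(R)** $V$ is twice continuously differentiable, and the level sets of each $V(\theta,\cdot)$ have Lebesgue measure zero. For some constant $K$,
$$\|\nabla_x^2V\|\le K,\qquad x\cdot\nabla_xV\ge|x|^2/K-K,\qquad|\nabla_\theta V|\le K(1+|x|^2).$$

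Write $s=\log\sigma$. We allow a general search,
$$s_{i+1}=\Pi_J\{s_i+\gamma H(B_i,Z_i)\},\qquad |H(B,Z)|\le K(1+|Z|^2),\tag{3}$$
where $\Pi_J$ is projection onto a compact interval $J$. Consider the RWMH sampler for $\pi_\theta$ with scale $e^s$, in stationarity. Let $p(\theta,s)$ be its overall acceptance probability and $\bar H(\theta,s)$ its mean value of $H$. We assume that the search has a unique stable root.

**(S)** There is a continuous $s^*:\mathbb R^k\to J$ such that $\{s-s^*(\theta)\}\bar H(\theta,s)<0$ for all $s\in J$ with $s\ne s^*(\theta)$.

The speed along the ridge, and its logarithmic derivative, are
$$D(\theta,s)=e^{2s}p(\theta,s),\qquad\beta(\theta,s)=\partial_s\log D(\theta,s).$$
Write $D^*(\theta)$ and $\beta^*(\theta)$ for their values at $s=s^*(\theta)$.

The steplength is constant throughout each run. We take it small, but large enough for the search to keep up with $\theta$.

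**Theorem 2.** *Assume (R) and (S), and fix the starting values. Let $\varepsilon\to0$ and $\gamma\to0$ with $\varepsilon^2/\gamma\to0$. Then $t\mapsto\theta_{\lfloor t/\varepsilon^2\rfloor}$ converges weakly to the diffusion $\Theta$ with generator*
$$\mathcal Gg(\theta)=\Big[\frac1{2\mu}\nabla_\theta\cdot\{\mu D(\theta,s)\nabla g\}\Big]_{s=s^*(\theta)},\tag{4}$$
*where $s$ is held fixed during the differentiation. For bounded continuous $g$ and $T>0$,*
$$\varepsilon^2\sum_{i<T/\varepsilon^2}g(\theta_i,X_i)\ \Rightarrow\ \int_0^T\!\!\int g(\Theta_t,x)\pi_{\Theta_t}(x)\,dx\,dt .$$
*If $s^*$ is continuously differentiable, then*
$$\mathcal Gg=\frac1{2\mu}\nabla\cdot(\mu D^*\nabla g)-\frac12D^*\beta^*\,\nabla s^*\cdot\nabla g.\tag{5}$$

**Proof:** In appendix.

The first term of (5) is reversible with respect to $\mu$. The second is the bias caused by adaptation. Hence **the limit is $\mu$-reversible if and only if $\beta^*\nabla s^*\equiv0$**. At each $\theta$, either the tuned scale must be stationary in $\theta$, or the speed must be stationary in the scale.

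More generally, suppose that $\beta^*\nabla s^*=\nabla\Psi$ for some function $\Psi$, as always holds when $k=1$. Then the limit is reversible with respect to
$$\mu(\theta)\,e^{-\Psi(\theta)},\tag{6}$$
and this is its stationary density, up to normalisation, whenever it is integrable.

### 4.2 Two searches

Search I is rule (1). Search II uses the same single evaluation of the target per step:
$$H_{\rm I}=B-p^*,\qquad H_{\rm II}=B\,(|Z|^2-m+2).$$
Search II is a stochastic gradient ascent on $D$. The idea of tuning by squared jumping distance is due to Pasarica and Gelman (2010).

**Proposition 3.** *Assume (R), let $V$ be convex in $x$, and let $J$ be large enough.*

*(a) $\beta(\theta,s)$ is strictly decreasing in $s$, and $2-m<\beta<2$.*

*(b) For every $p^*\in(0,1)$, Search I satisfies (S), with $s^*$ continuously differentiable.*

*(c) If $m\ge3$, Search II satisfies (S), with $s^*(\theta)$ the unique maximiser of $D(\theta,\cdot)$. Its limit has generator*
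$$\mathcal Gg=\frac1{2\mu}\nabla\cdot\big\{\mu\,\max_sD(\theta,s)\,\nabla g\big\}.$$

**Proof:** We have $p(\theta,s)=E\,O(e^sZ)$, where $O(z)=\int\min\{\pi_\theta(x),\pi_\theta(x+z)\}\,dx$. The function $O$ is even, and it is log-concave by Prékopa's theorem. The Gaussian (B) inequality states that $s\mapsto\log E\,O(e^sZ)$ is concave for every even log-concave $O$ (Cordero-Erausquin, Fradelizi and Maurey, 2004; for this functional form see Cordero-Erausquin and Rotem, 2023).

Changing variables to $e^sZ$ shows that $p$ is analytic in $s$, and that
$$\partial_sp=E\{O(e^sZ)(|Z|^2-m)\}.$$
Hence $\beta>2-m$ and $\bar H_{\rm II}=\partial_sp+2p=p\beta$.

Under (R), uniformly in $\theta$, $p(\theta,0)$ is bounded below, $p\to1$ as $s\to-\infty$, and $p\le e^{-ms}(\int\sqrt{\pi_\theta}\,dx)^2\le Ce^{-ms}$. So $\log p$ is concave, analytic and not affine, and its derivative is therefore strictly decreasing and negative. This proves (a). The same bounds confine the roots of $p=p^*$ to a bounded interval. The proof of Theorem 2 shows that $p$ is continuously differentiable in $\theta$, so (b) follows from the implicit function theorem.

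If $m\ge3$ then $D\to0$ as $s\to\pm\infty$, uniformly in $\theta$. The maximiser is therefore unique, bounded and continuous in $\theta$. By the envelope theorem $\nabla D^*=\nabla_\theta D(\theta,s)|_{s=s^*}$, and substituting in (4) gives (c). $\square$

The limit of Search II has the correct stationary distribution, and its Dirichlet form is $\frac12\int|\nabla g|^2\max_sD\,d\mu$. This dominates $\frac12\int|\nabla g|^2D(\theta,s(\theta))\,d\mu$, the form obtained from any fixed scale or any prescribed position-dependent scale (Beskos et al., 2018). The search therefore attains the best spectral gap and the smallest asymptotic variances in that class, without being told the optimal scale function. The threshold $m\ge3$ is the one noted by Beskos et al. For $m\le2$, part (a) gives $\beta>0$, so no acceptance rate removes the bias.

### 4.3 The acceptance rate 0.234

Garthwaite et al. (2010) work with the optimal steplength constant $c^*=-1/[dp/d\sigma]_{\sigma=\sigma^*}$. For Search I the same constant determines the bias, since
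$$\beta^*=2-\frac{\sigma^*}{p^*c^*}.$$
In high dimensions this has a universal value. Let $\Phi$ and $\phi$ be the standard normal distribution function and density.

**Proposition 4.** *Consider a sequence of ridged targets with $m\to\infty$ and $V(\theta,\cdot)\in\mathcal C(\kappa,M)$ for all $\theta$. For Search I, uniformly in $\theta$,*
$$\beta^*(\theta)\to2-\frac{2\alpha\phi(\alpha)}{p^*},\qquad\alpha=-\Phi^{-1}(p^*/2).\tag{7}$$
*The limit is strictly increasing in $p^*$. Its only zero is $p^*=0.234$, to three decimal places.*

**Proof:** Take any sequence of values of $\theta$, and drop $\theta$ from the notation. Let $X\sim\pi$ and $\mathcal I=E|\nabla V(X)|^2=E\operatorname{tr}\nabla^2V(X)\in[m/\kappa,m]$. Put $\sigma=t/\sqrt{\mathcal I}$. We first obtain the usual limit for $p$.

Given $X$, the remainder $\Delta-\sigma\nabla V(X)\cdot Z$ has variance at most $\sigma^4m$, by the Gaussian Poincaré inequality. Its mean is
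$$\tfrac12\int_0^{\sigma^2}E\{\operatorname{tr}\nabla^2V(X+\sqrt vZ)\mid X\}\,dv=\tfrac12\sigma^2\operatorname{tr}\nabla^2V(X)+O(m^{-1/2}).$$
The Poincaré inequality for $\pi$ gives $\operatorname{var}|\nabla V|\le\kappa$ and $\operatorname{var}(\operatorname{tr}\nabla^2V)\le\kappa M^2m$. Hence $\Delta\Rightarrow N(t^2/2,t^2)$ and $p\to2\Phi(-t/2)$.

As $\log p$ is concave in $\log t$, its derivative also converges, locally uniformly. The root of $p=p^*$ tends to $t=2\alpha$, which gives (7). Finally, $\alpha\phi(\alpha)/\Phi(-\alpha)$ is strictly increasing for $\alpha>0$. It equals 2 at the maximiser of $\alpha^2\Phi(-\alpha)$, and this is the equation that defines 0.234. $\square$

## 5 Examples

### 5.1 Well-conditioned targets

After a change of units, Theorem 1 covers multivariate normal targets with bounded condition number, and products of strongly log-concave densities whose logarithms have bounded second and third derivatives.

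It also covers logistic regression with a standard normal prior, when the design matrix has $O(m)$ rows $d_j$ and bounded operator norm. If $l$ is the logistic loss, the gradient of $\operatorname{tr}\nabla^2V$ is $\sum_j|d_j|^2l'''(d_j\cdot x)d_j$, which has norm $O(\sqrt m)$.

### 5.2 A funnel

Let $x\mid\theta\sim N(0,\tau(\theta)^2I_m)$, where $\log\mu$ and $\log\tau$ are smooth with bounded gradients and $\log\tau$ is bounded. Then $p$ depends only on $\sigma/\tau(\theta)$. So $s^*-\log\tau$ and $\beta^*$ are constant, and by (6) the limit of Search I has stationary density proportional to
$$\mu(\theta)\,\tau(\theta)^{-\beta^*}.$$
In Bayesian terms, the search multiplies the prior by a power of the scale parameter. For large $m$ the power is given by (7):

| $p^*$ | 0.10 | 0.234 | 0.44 |
|---|---|---|---|
| $\beta^*$ | $-1.39$ | $0.00$ | $0.96$ |

Suppose that $\tau$ differs tenfold between two regions. With $p^*=0.44$, their posterior odds are wrong by a factor of about nine, although $\gamma\to0$. At the optimal rate they are correct.

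A fixed scale also gives the correct odds, but more slowly. For $m\ge3$ its speed relative to Search II is at most a constant times $\min\{(\sigma/\tau)^2,(\sigma/\tau)^{2-m}\}$. For the best single $\sigma$, the smallest value of this ratio along the ridge tends to zero as $\max\tau/\min\tau$ grows.

## 6 Discussion

Keeping a Robbins-Monro search running is harmless, to leading order, in two circumstances. One is that the tuned scale is nearly the same across the bulk of the target, as it is for well-conditioned targets in high dimensions. The other is that the search tracks the locally optimal scale along a ridge. The second is an envelope property: an uncorrected sampler omits the drift due to the variation of its scale, and at an optimum that drift is zero.

The results have limits. Theorem 1 needs $p^*<1/2$, which includes both standard choices. Our proof gives a constant that is not polynomial in $\kappa$, and we have not proved a matching lower bound. Theorem 2 is a diffusion limit, for a straight ridge and a scale kept in a compact interval. Other slow modes, such as the radius of a multivariate $t$ distribution, need not move at speed $\sigma^2p$, and we do not claim that 0.234 is unbiased for them. Proposition 1 makes no assumption of convexity or scale separation, and may be useful in such cases.

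## Appendix: Proofs of Propositions 1 and 2 and Theorems 1 and 2

**Proof of Proposition 1.** Let $q_\sigma$ be the $N(0,\sigma^2I_m)$ density. The accepted moves at scale $u$ are described by
$$\nu(dx,dy)=\min\{\pi(x),\pi(y)\}q_\sigma(y-x)\,dx\,dy,\qquad \pi(dx)Q_u(x,dy)=\nu(dx,dy).$$
The measure $\nu$ is symmetric, with marginal $A\pi$. Writing $\delta f=f(y)-f(x)$, we have $\mathcal E_u(f)=\frac12\int(\delta f)^2d\nu$. Since $\min\{\pi(x),\pi(y)\}=\int_0^\infty1\{\pi(x)>t\}1\{\pi(y)>t\}\,dt$ and the Gaussian kernel is positive definite,
$$\int\varphi(x)\varphi(y)\,d\nu\ge0\qquad\text{for all }\varphi\in L^2(\pi).\tag{A.1}$$
This positivity is known; see Rudolf and Ullrich (2013).

The densities evolve by
$$h_{i+1}(\cdot,u)=Q_{u-a}h_i(\cdot,u-a)+\{1-A(\cdot,u+b)\}h_i(\cdot,u+b).\tag{A.2}$$
So each $h_i$ is bounded, and is nonzero for finitely many $u$. We may assume that the expectation in the proposition is finite.

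For each $u$ write $h=h_i(\cdot,u)$, $f=\sqrt h$, $F=F_u$, $\tilde Q=Q_u/A$ and $\tilde h=\tilde Qh$. Apply the log-sum inequality to the two terms of (A.2) and (2). This gives $\mathcal H_{i+1}-\mathcal H_i\le\sum_u(T_1+T_2)$, where
$$T_1=\int A(\tilde h\log\tilde h-h\log h)\,d\pi,\qquad T_2=\int A(h-\tilde h)F\,d\pi=\tfrac12\int\delta h\,\delta F\,d\nu .$$

Under any probability measure, Jensen's inequality gives $Ef^2\log(f^2/Ef^2)\ge\operatorname{var}f$. Apply this under $\tilde Q(x,\cdot)$ and integrate against $A\pi$. By (A.1), $\tilde Q$ is a positive self-adjoint contraction of $L^2(A\pi)$. Hence, in that space,
$$-T_1\ge\|f\|^2-\|\tilde Qf\|^2\ge\|f\|^2-\langle f,\tilde Qf\rangle=\mathcal E_u(f).$$
Since $\delta h=\{f(x)+f(y)\}\delta f$, we also have
$$T_2\le\tfrac12\mathcal E_u(f)+I,\qquad I=\int h(x)(\delta F)^2d\nu .$$

It remains to bound $I$. Put $\xi(x)=EF(x+\sigma Z)-F(x)$, $G(x,y)=\delta F-\xi(x)$, $\varphi=f\xi$ and $I_G=\int h(x)G(x,y)^2d\nu$. Then $I\le2\int A\varphi^2d\pi+2I_G$. By (A.1),
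$$\int A\varphi^2d\pi\le\tfrac12\int\{\varphi(x)+\varphi(y)\}^2d\nu,$$
and by direct calculation
$$\varphi(x)+\varphi(y)=-\delta f\,\delta F-f(x)G(x,y)-f(y)G(y,x).$$
Therefore $I\le3\int(\delta f)^2(\delta F)^2d\nu+8I_G$. Split this integral according to whether $(\delta F)^2\le1/24$. On the complement use $(\delta f)^2\le h(x)+h(y)$. The result is
$$I\le\tfrac14\mathcal E_u(f)+144\int h(x)(\delta F)^4d\nu+8I_G .$$
Finally, $\nu(dx,dy)\le\pi(dx)q_\sigma(y-x)\,dy$. The Gaussian Poincaré inequality then gives $I_G\le\sigma^2\int h(x)E|\nabla F(x+\sigma Z)|^2\,\pi(dx)$. Sum over $u$. $\square$

Until the proof of Theorem 2 we assume the conditions of Theorem 1, with $\min V=0$. Constants $C$ depend only on $(\kappa,M,\gamma,p^*)$ and may change from line to line. Put $\ell=e^u$ and $R=\rho-2$. For a proposal from $x$ there is a standard normal $\xi$, the component of $Z$ along $\nabla V(x)$, such that
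$$\ell R\xi+\frac{\ell^2|Z|^2}{2\kappa m}\le\Delta\le\ell R\xi+\frac{\ell^2|Z|^2}{2m}.\tag{A.3}$$
Also $2V/\kappa\le mR^2\le2V$.

**Preliminary lemma 1.** *$A(x,u)$ is continuous and nonincreasing in $u$, and*
$$\tfrac12e^{-\ell^2/2}\le A\le C(\rho/\ell)^{1/2},\qquad C^{-1}\min(1,\ell^2)\le1-A\le\rho\ell,\qquad|\nabla_xA|\le Cm^{-1/2}e^{2|u|}A(1-A).$$

**Proof of lemma.** By convexity, $\max(\Delta,0)$ is nondecreasing in $\sigma$ for each $Z$. This gives monotonicity.

The sign of $\xi$ is independent of $|Z|$. Restricting to $\xi\le0$ and using Jensen's inequality gives the lower bound on $A$. Restricting to $\{\xi\ge0,|Z|^2\ge m/2\}$ gives the lower bound on $1-A$. For the two upper bounds, if $\ell\le1$ then $1-A\le E\max(\Delta,0)\le\rho\ell$. If $\ell\ge1$, take $t=1/(\rho\ell)$, so that
$$A\le Ee^{-t\Delta}\le e^{1/2}\{1+t\ell^2/(\kappa m)\}^{-m/2}\le e^{1/2}\{1+\ell/(\kappa\rho)\}^{-1/2}.$$
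The remaining cases are trivial.

For a unit vector $e$, put $G=\partial_eV(x+\sigma Z)-\partial_eV(x)$. Then $|\partial_eA|\le E\{\min(1,e^{-\Delta})|G|\}$. The identity
$$EV(x+\sigma Z)-V(x)=\tfrac12\int_0^{\sigma^2}E\operatorname{tr}\nabla^2V(x+\sqrt vZ)\,dv$$
gives $|EG|\le M\ell^2/(2\sqrt m)$. As $G$ is $\sigma$-Lipschitz in $Z$, we have $Ee^{t|G-EG|}\le2e^{t^2\sigma^2/2}$. Apply Jensen's inequality under the weight $\min(1,e^{-\Delta})/A$ and optimise over $t$. This gives
$$|\partial_eA|\le A\big\{|EG|+\sigma\sqrt{2\log(2/A)}\big\}\le Cm^{-1/2}(\ell+\ell^2)A .$$
Now use the lower bound on $1-A$. $\square$

**Preliminary lemma 2.** *Start from $(x,u)$.*

*(a) For each $q\ge1$ there are $\omega_q<1$ and $C_q$ such that $Ee^{q|u_1|}\le\omega_qe^{q|u|}$ whenever $|u|\ge\log\rho(x)+C_q$. Consequently $Ee^{q|u_1|}\le\omega_qe^{q|u|}+C_q'\rho^q$ for all $u$. The same holds for the frozen search.*

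*(b) There are $\lambda,\eta\in(0,\frac12]$, $\omega<1$ and $m_0$, depending only on $(\kappa,\gamma,p^*)$, such that for $m\ge m_0$ the function $W=e^{\lambda V(x)+\eta|u|}$ satisfies $EW(X_1,u_1)\le\omega W(x,u)+e^{Cm}$.*

**Proof of lemma.** By Lemma 1, the probability of a step away from zero is as small as we wish once $|u|-\log\rho$ is large. This proves (a).

For (b), put $\psi(t)=(e^{\lambda t}-1)\min(1,e^{-t})$. Then $\psi(t)\le\lambda-\frac12\,1\{t\le-1/\lambda\}$, and
$$\frac{EW(X_1,u_1)}{W(x,u)}=\{A+E\psi(\Delta)\}e^{\eta(|u+a|-|u|)}+(1-A)e^{\eta(|u-b|-|u|)}.\tag{A.4}$$
Fix $p_1\in(p^*,\frac12)$. By Lemma 1 there is $w_1\ge\gamma$ with $A\ge p_1$ for all $x$ when $u\le-w_1$. Choose $\eta$ so small that each of
$$p_1e^{-\eta a}+(1-p_1)e^{\eta b},\qquad\tfrac{p^*}2e^{\eta a}+(1-\tfrac{p^*}2)e^{-\eta b},\qquad e^{\eta\gamma}(1-\tfrac{p^*}{16})$$
is below 1. Then choose $\lambda\le p^*/16$ so small that the first two remain below 1 when $\lambda e^{\eta\gamma}$ is added. Now (A.4) is bounded away from 1 if $u\le-w_1$, and also if $u\ge\gamma$ and $A\le p^*/2$.

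In all other states $e^{-w_1}\le\ell\le C\rho$, by Lemma 1. Let $\rho_1$ be a large constant. If $\rho\le\rho_1$ then $W\le e^{Cm}$ and (A.4) is bounded, as required. If $\rho>\rho_1$ it suffices to show that
$$P(\Delta\le-1/\lambda)\ge p^*/4,\tag{A.5}$$
for then (A.4) is at most $e^{\eta\gamma}(1-p^*/16)$.

When $u<\gamma$, (A.5) follows from (A.3) for large $\rho_1$. Otherwise $A>p^*/2$. Choose $t_0$ with $e^{-t_0}$ and $t_0^{-2}$ both at most $p^*/12$. On the ball $|Z|\le t_0\sqrt m$ we have $\partial\Delta/\partial\xi\ge\ell R-t_0\ell^2/\sqrt m$. This is at least $\ell R/2$ for $m\ge m_0$, since $\ell\le CR$. Hence
$$\frac{p^*}2<A\le P(\Delta\le-1/\lambda)+t_0^{-2}+\frac{2(t_0+1/\lambda)}{\ell R}+e^{-t_0},$$
and (A.5) follows for large $\rho_1$. $\square$

**Proof of Proposition 2.** Fix $x$ and write $A(u)=A(x,u)$. Since $\rho\ge2$, constant factors can be absorbed into powers of $\rho$.

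Given $u$ and $N$, run the frozen search $U_0,\dots,U_N$ from the point $U_0\in[0,\gamma)$ for which $U_N\in u+\gamma\mathbb Z$. Put $r_N(u)=P(U_N=u)$. By Lemma 2(a), $Ee^{q|U_j|}\le C_q''\rho^q$ for all $j$. Let $\delta_0>0$ be a small constant. By this bound and Lemma 1, we can choose $w=\log\rho+C\ge\gamma$ so that
$$A(w)\le\delta_0,\qquad1-A(-w)\le\delta_0,\qquad P(|U_j|\le w)\ge\tfrac12\ \text{ for all } j.$$

*Step 1: a lower bound.* Given $v$, consider the path that steps up when below $v$ and down otherwise. From $v'$ it enters $[v-b,v+a)$ within $\lceil|v-v'|/b\rceil$ steps, and then stays there. This interval contains exactly one point of each lattice. By monotonicity, every step of the path has probability at least $\delta(v)=\min\{A(v),1-A(v)\}$. So with $T(u)=\lceil(w+|u|)/b\rceil$ and $N\ge T(u)$,
$$r_N(u)\ge\tfrac12\delta(u)^{T(u)}.\tag{A.6}$$
By Lemma 1, $-\log r_N(u)\le(\rho e^{|u|})^C$.

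*Step 2: forgetting.* Let $P$ be the kernel of the frozen search and $L(v)=e^{|v|}$. By Lemma 2(a) there is $L_0=C\rho\ge1$ such that $P^TL\le L/4+L_0$ for all large $T$. Apply Step 1 at a point $v\in[-w,w]$ with $A(v)=\frac12$. For a suitable $T=\lceil C\log\rho\rceil$, two searches started on the same lattice within $\{L\le8L_0\}$ can then be coupled to agree at time $T$ with probability at least $\chi=2^{-T}\ge\rho^{-C}$.

As in Hairer and Mattingly (2011), use the distance
$$1\{v\ne v'\}\big[1+\chi\{L(v)+L(v')\}/(4L_0)\big].$$
Its expectation contracts over $T$ steps by the factor $1-\chi/2$ if $L(v)+L(v')\le8L_0$. Otherwise it contracts by $(1+\chi)/(1+2\chi)$. Hence, for $v-v'\in\gamma\mathbb Z$,
$$\|P^t(v,\cdot)-P^t(v',\cdot)\|_{TV}\le C(e^{|v|}+e^{|v'|})\exp(-t\rho^{-C}).\tag{A.7}$$

It follows that $r_{N+1}(u)-r_N(u)$ is summable in $N$, so $r=\lim r_N$ exists. We have $r_{N+1}(u)=r_N(u-a)A(u-a)+r_N(u+b)\{1-A(u+b)\}$, and the laws of $U_N$ are tight. Therefore $r$ satisfies (2).

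*Step 3: conditioned paths.* We claim that for large $N$ and all $j\le N$,
$$E(e^{2|U_j|}\mid U_N=u)\le(\rho e^{|u|})^C.\tag{A.8}$$
First let $u\ge w$, and define $\lambda'$ by $e^{\lambda'\gamma}=1/A(u)$. From any point at or above $u$, the mean of $e^{\lambda'(U_{j+1}-U_j)}$ is at most
$$A(u)e^{\lambda'a}+e^{-\lambda'b}=2A(u)^{p^*}\le\tfrac12,$$
provided $\delta_0$ is small. Therefore $Ee^{\lambda'(U_j-u)}\le2e^{\lambda'a}$, and $P(U_j\ge u+a+t)\le2A(u)^{t/\gamma}$. Dividing by (A.6) gives, for $t\ge 0$ and $\delta_0\le e^{-3\gamma}$,
$$P\{U_j\ge u+a+\gamma T(u)+t\mid U_N=u\}\le4A(u)^{t/\gamma}\le4e^{-3t}.$$
This bounds $E(e^{2U_j}\mid U_N=u)$ as required when $u\ge w$.

Given $U_N$, the reversed path is a Markov chain whose transitions do not depend on $U_N$. Two such paths on the same lattice cannot cross without meeting. So the conditional law of $U_j$ is stochastically increasing in $U_N$. For $u<w$ we may therefore compare with the lattice point in $[w,w+\gamma)$. The bound for $e^{-2U_j}$ is symmetric, with $1-A$ in place of $A$. This proves (A.8).

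*Step 4: the derivative.* The starting point $U_0$ does not depend on $x$. Let $B_j$ indicate an upward step. For a unit vector $e$,
$$\partial_er_N(u)=\sum_{j<N}E(\zeta_j;U_N=u),\qquad\zeta_j=\frac{\{B_j-A(U_j)\}\,\partial_eA(U_j)}{A(U_j)\{1-A(U_j)\}}.$$
By Lemma 1 and (A.8), each term is at most $m^{-1/2}(\rho e^{|u|})^Cr_N(u)$ in absolute value. With $t=N-j-1$, the same term equals
$$E\big[\partial_eA(U_j)\{P^t(U_j+a,u)-P^t(U_j-b,u)\}\big].$$
By (A.7), this is at most $m^{-1/2}\rho^C\exp(-t\rho^{-C})$ in absolute value.

Use the first bound for $t\le\rho^C\log\{1/r_N(u)\}$ and the second for larger $t$. With Step 1, this gives $|\nabla_x\log r_N(u)|\le m^{-1/2}(\rho e^{|u|})^C$. The bound holds for all large $N$, locally uniformly in $x$, so it passes to the limit. $\square$

**Proof of Theorem 1.** We may assume $m\ge m_0$, since otherwise the bounds are trivial. We first prove (iii), and let constants depend on $K$.

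*Step 1: moments.* Comparison with Gaussian integrals gives $\pi(e^{V/2})\le(2\kappa)^{m/2}$. So $EW(X_0,u_0)\le e^{Cm}$, and Lemma 2(b) gives $Ee^{\lambda V(X_i)}\le e^{Cm}$ for all $i$. Now use $mR^2\le2V$ and Lemma 2(a). There is a constant $\rho_0$ such that, for all $i$ and each $q$,
$$E\rho(X_i)^q+Ee^{q|u_i|}\le C(q),\qquad P\{\rho(X_i)>\rho_0\}\le e^{-m},\qquad\pi(\rho>\rho_0)\le e^{-m}.\tag{A.9}$$

*Step 2: entropy.* On the segment from $X_i$ to $Y_i$ we have $\rho\le\rho(X_i)+e^{u_i}|Z_i|/m$. Also $\sigma_i^2=e^{2u_i}/m$. By Proposition 2 and (A.9), the expectation in Proposition 1 is at most $C/m^2$, and $\mathcal H_0\le\log w_0+C$. Since $\mathcal H_n\ge0$,
$$\frac1n\sum_{i<n}\mathcal D_i\le\frac{4\mathcal H_0}n+\frac C{m^2}.\tag{A.10}$$

*Step 3: central scales.* Let $c_i(u)$ be a median of $h_i(\cdot,u)$ under $\pi$, so that $c_i(u)\le2P(u_i=u)$. Put
$$g_i(\cdot,u)=h_i(\cdot,u)-c_i(u),\qquad e_i(u)=\|g_i(\cdot,u)\|_{L^1(\pi)},\qquad\Lambda_i=\sum_ue^{|u|}e_i(u).$$
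Then $e_i(u)$ is the $L^1$ distance from $h_i(\cdot,u)$ to the constants, and $\|\mathrm{Law}(X_i)-\pi\|_{TV}\le\Lambda_i$.

Theorem 1 of Andrieu et al. (2024) states that, when $\kappa^{-1}I_m\preceq\nabla^2V\preceq I_m$,
$$\mathcal E_u(f)\ge10^{-4}\,\frac{\ell^2e^{-2\ell^2}}{\kappa m}\operatorname{var}_\pi f .$$
For any $h\ge0$, the Cauchy-Schwarz inequality gives $\|h-\pi(h)\|_1\le\{8\pi(h)\operatorname{var}_\pi\sqrt h\}^{1/2}$. So, with $w=\log\rho_0+C_1$ and $C_1$ from Lemma 2(a),
$$\sum_{|u|\le w}e_i(u)\le C\sqrt{m\mathcal D_i}.\tag{A.11}$$

*Step 4: all scales.* Substitute $h_i=c_i+g_i$ in (A.2), and use $Q_u1=A$ and $\|Q_ug\|_1\le\int A|g|\,d\pi$. This gives
$$\Lambda_{i+1}\le\sum_u\int|g_i|\big\{Ae^{|u+a|}+(1-A)e^{|u-b|}\big\}d\pi+C\sum_uc_i(u)e^{|u|}\,\|A(\cdot,u)-\pi(A(\cdot,u))\|_1 .$$
By Lemma 1 and the Poincaré inequality for $\pi$, the last norm is at most $Cm^{-1/2}e^{2|u|}$. By (A.9), the second sum is then at most $Cm^{-1/2}$.

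Split the first sum into three parts. Where $|u|>w$ and $\rho\le\rho_0$, Lemma 2(a) bounds the contribution by $\omega_1\Lambda_i$. Where $|u|\le w$ we use (A.11). Where $\rho>\rho_0$, we use $|g_i|\le h_i+c_i$, (A.9) and the Cauchy-Schwarz inequality to get the bound $Ce^{-m/2}$. Altogether,
$$\Lambda_{i+1}\le\omega_1\Lambda_i+C\sqrt{m\mathcal D_i}+Cm^{-1/2}.$$
Sum over $i$, and apply $\Lambda_0\le e^K$ and (A.10). This proves (iii).

*Step 5: arbitrary starting values.* Suppose only that $h_0$ is bounded and $u_0$ is fixed. By Lemma 2, (A.9) holds from some time $n_0$ onwards, for the finitely many $q$ that we use, with constants that do not depend on the start. For a given target, $n_0$, $\mathcal H_{n_0}$ and $\Lambda_{n_0}$ are bounded in terms of $\sup h_0$ and $|u_0|$. Steps 2 to 4, applied from time $n_0$, then give the bound in (i).

Now start from a point $(x,u)$. A rejection lowers $\sigma$ and so cannot decrease $A$. The first $j$ proposals are therefore all rejected with probability at most $\{1-A(x,u)\}^j$. Given the time of the first acceptance, the new state has a bounded density relative to $\pi$. These bounds are uniform on compact sets of starting points. Hence, for every compact $\mathcal K$,
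$$\limsup_{n\to\infty}\ \sup_{(x,u)\in\mathcal K}\ \frac1n\sum_{i<n}\|P_{x,u}(X_i\in\cdot\,)-\pi\|_{TV}\le\frac C{\sqrt m},\tag{A.12}$$
with $C$ independent of $\mathcal K$. This proves (i). Random starting values are covered by Fatou's lemma.

For (ii), put $G_N(x,u)=E_{x,u}\{N^{-1}\sum_{j<N}g(X_j)\}$. The strong law for bounded martingale differences gives $n^{-1}\sum_{i<n}\{g(X_i)-G_N(X_i,u_i)\}\to0$ almost surely, for each $N$.

By Lemma 2(b), $\sqrt W$ satisfies a geometric drift inequality and has bounded second moments along the chain. The martingale strong law then shows that $\limsup n^{-1}\sum_{i<n}\sqrt{W(X_i,u_i)}$ is almost surely at most a constant. So the long-run fraction of time spent outside the compact set $\mathcal K=\{W\le t\}$ is $O(t^{-1/2})$. On $\mathcal K$, bound $|G_N-\pi(g)|$ by (A.12). Let $N\to\infty$ and then $t\to\infty$. $\square$

**Proof of Theorem 2.** We use the occupation measure method of Kurtz (1992). Fix $T$. Constants may now depend on $V$, $J$, $T$, the dimensions and the starting values, but not on $\varepsilon$ or $\gamma$.

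*Step 1: moments.* Condition (R) implies $|\nabla_xV(\theta,0)|\le2K$. Hence
$$|x|^2/C-C\le V(\theta,x)-V(\theta,0)\le C(1+|x|^2).$$
Put $W=\exp[\{V(\theta,x)-V(\theta,0)\}/2]$, and let $\psi$ be as in Lemma 2, with $\lambda=\frac12$. As $V(\cdot,0)$ is Lipschitz, the ratio $EW_1/W$ equals $1+E\psi(\Delta)+O(\varepsilon)$.

For $|x|\le\varepsilon^{-1/2}$, the difference $\Delta-\sigma\nabla_xV\cdot Z$ is bounded in probability, uniformly in the state. Also $|\nabla_xV|\to\infty$ as $|x|\to\infty$, uniformly in $\theta$. So $E\psi(\Delta)$ is close to $-\frac12$ when $|x|$ is large. Thus, for small $\varepsilon$,
$$EW_1\le\tfrac34W+C\qquad\text{on }\{|x|\le\varepsilon^{-1/2}\}.$$
It follows that $EW_i$ is bounded up to and including the first exit from this set. The probability of an exit by time $T/\varepsilon^2$ is therefore at most $C\varepsilon^{-2}e^{-1/(C\varepsilon)}$. On that event we use $|X_i|\le|X_0|+C\sum_{j<i}|Z_j|$, and conclude that
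$$\sup_{i\le T/\varepsilon^2}E|X_i|^4\le C.\tag{A.13}$$

*Step 2: the slow coordinate.* Let $\alpha_\varepsilon$ be the acceptance probability of a given proposal. Put $Y=x+\sigma Z$ and $\Delta_0=V(\theta,Y)-V(\theta,x)$. Then $\alpha_0=\min(1,e^{-\Delta_0})$ does not depend on $Z'$, and $|\alpha_\varepsilon-\alpha_0|\le C\varepsilon|Z'|(1+|Y|^2)$. Since $P(\Delta_0=0)=0$,
$$\frac{\alpha_\varepsilon-\alpha_0}{\varepsilon}\to-\sigma Z'\cdot\nabla_\theta V(\theta,Y)\,e^{-\Delta_0}1\{\Delta_0>0\}\quad\text{almost surely},$$
also along convergent sequences of states.

Let $g$ be smooth with compact support. By Taylor expansion, $\varepsilon^{-2}E\{g(\theta_1)-g(\theta)\}$ is bounded by $C(1+|x|^2)$. It converges locally uniformly to the continuous function
$$\mathcal Lg=\sigma^2\Big[\tfrac12E(\alpha_0)\operatorname{tr}\nabla^2g-\nabla g\cdot E\big\{\nabla_\theta V(\theta,Y)e^{-\Delta_0}1\{\Delta_0>0\}\big\}\Big].$$

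Now $\mu p=\iint e^{-\max\{V(\theta,x),V(\theta,y)\}}q_\sigma(y-x)\,dx\,dy$. Differentiating, and using the symmetry in $x$ and $y$,
$$\nabla_\theta(\mu p)=-2\iint\nabla_\theta V(\theta,y)\,e^{-V(\theta,y)}1\{V(\theta,y)>V(\theta,x)\}\,q_\sigma(y-x)\,dx\,dy ,$$
which is continuous in $(\theta,s)$. Therefore
$$\int\mathcal Lg\ \pi_\theta(x)\,dx=\frac1{2\mu}\nabla_\theta\cdot\{\mu D(\theta,s)\nabla g\}.\tag{A.14}$$

*Step 3: tightness.* An increment of $\theta_i$ has conditional mean $O\{\varepsilon^2(1+|X_i|^2)\}$ and conditional fourth moment $O(\varepsilon^4)$. Apply Kolmogorov's criterion to the drift and martingale parts, using (A.13). The rescaled paths are then tight, with continuous limits.

By (A.13), the occupation measures of $(t,X_{\lfloor t/\varepsilon^2\rfloor},s_{\lfloor t/\varepsilon^2\rfloor})$ on $[0,T]\times\mathbb R^m\times J$ are also tight. Let $(\Theta,\ dt\,\Gamma_t(dx,ds))$ be a joint limit point.

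*Step 4: the fast coordinate.* Let $P_{\theta,s}$ be the RWMH kernel for $\pi_\theta$, and let $\varphi(x,s)$ be smooth with compact support. The conditional mean increment of $\varphi(X_i,s_i)$ converges locally uniformly to $P_{\theta,s}\varphi-\varphi$. Sum these conditional means over $i<t/\varepsilon^2$ and multiply by $\varepsilon^2$. The result is a telescoping term of size $O(\varepsilon^2)$ plus a martingale of variance $O(\varepsilon^2)$. Hence, for almost every $t$,
$$\int(P_{\Theta_t,s}\varphi-\varphi)\,d\Gamma_t=0,$$
simultaneously for a countable determining family of $\varphi$. The kernel $P_{\theta,s}$ is irreducible, so $\pi_\theta$ is its only invariant distribution. Thus $\Gamma_t(dx,ds)=\pi_{\Theta_t}(x)\,dx\,\Gamma_t(ds)$.

*Step 5: the scale.* For $c\in J$, projection cannot increase the distance to $c$. So
$$(s_{i+1}-c)^2-(s_i-c)^2\le2\gamma(s_i-c)H(B_i,Z_i)+\gamma^2H(B_i,Z_i)^2 .$$
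Sum over $t_1\le\varepsilon^2i<t_2$ and multiply by $\varepsilon^2/(2\gamma)$. The left side is $O(\varepsilon^2/\gamma)$, and the last term has mean $O(\gamma)$. Replacing $H$ by its conditional mean changes the sum by a martingale of variance $O(\varepsilon^2)$. By Step 4, in the limit,
$$\int_{t_1}^{t_2}\!\!\int(s-c)\bar H(\Theta_t,s)\,\Gamma_t(ds)\,dt\ge0 .$$
Hence, for almost every $t$, the inner integral is nonnegative for a countable dense set of $c\in J$, and so for all $c\in J$. Take $c=s^*(\Theta_t)$. By (S), $\Gamma_t(ds)$ is the point mass at $s^*(\Theta_t)$.

*Step 6: identification.* By Step 2, (A.13) and (A.14), the process $g(\Theta_t)-\int_0^t\mathcal Gg(\Theta_v)\,dv$ is a martingale for every smooth $g$ with compact support. The coefficients of $\mathcal G$ are bounded and continuous, and $D^*$ is bounded away from zero. This martingale problem therefore has a unique solution (Stroock and Varadhan, 1979, Theorem 7.2.1), and the whole family converges.

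The statement about sums follows from the form of $\Gamma_t$. Finally, the chain rule gives $\nabla D^*=\nabla_\theta D|_{s=s^*}+D^*\beta^*\nabla s^*$, which turns (4) into (5). $\square$
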